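\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\CS}{{\overline{\mathbb C}}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\eps}{\epsilon}

\title[Rectification by length and area]{Rectification of degenerate conformal structures by length and area}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give direct proofs of P\'erez-Marco's rectification theorems for
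conformal structures of class $O_{AD}$ and for virtual conformal
structures. A length--area estimate in Green coordinates replaces the
classification and the combinatorial collapsing of analytic trees.
\end{abstract}

\maketitle

\noindent\emph{It is an error to believe that rigor in the proof is the
enemy of simplicity (D. Hilbert)}

\tableofcontents

\section{Introduction}

Collapsing many subsets of the Riemann sphere to points often gives a
topological sphere again. When the collapsed sets are dense, no chart
survives, and it is not clear that the quotient has a preferred complex
structure. P\'erez-Marco \cite{PM} found such a structure for quotients
that respect the Green lines and equipotentials of a Cantor set. He
obtained the quotient map as a limit of quasi-conformal homeomorphisms
whose dilatation may blow up everywhere.

We keep his approximating homeomorphisms and give a simpler reason for
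their convergence.

\medskip

\textbf{The rectification theorems.}

\medskip

There are two statements, and we prove both. In the first one
(\cite[Theorems 1.1 and 3.1]{PM}) the structure degenerates only near a
compact set. Recall that a Riemann surface is in the class $O_{AD}$ if
its holomorphic functions with finite Dirichlet integral are constant.

\begin{theorem}\label{thmA}
Let $\Omega=\CS-K$ be a domain, and let $\xi$ be a conformal structure on
$\Omega$, quasi-conformal on compact subsets, with Beltrami coefficient
$\mu$. Assume that $(\Omega,\xi)$ is in the class $O_{AD}$.

Then there is a continuous map $h:\CS\to\CS$ which is constant on each
component of $K$, and whose restriction to $\Omega$ is an injective,
locally quasi-conformal solution of $\bar\partial h=\mu\,\partial h$. It
is unique up to left composition with a M\"obius map. Its fibers are the
points of $\Omega$ and the components of $K$, so it is a homeomorphism if
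$K$ is totally disconnected.

Let $h_n$ be the classical rectification of the coefficient equal to $0$
on the $\eps_n$-neighborhood of $K$ and to $\mu$ elsewhere, where
$\eps_n\to0$. If $h_n$ is normalized to agree with $h$ at three given
points with distinct images, then $h_n\to h$ uniformly on $\CS$.
\end{theorem}

The second one (\cite[Theorem 3.8]{PM}) produces the quotients. A virtual
conformal structure is a pair $(d,k)$, where $k$ reparametrizes the
potentials of $K$, and $d$ reparametrizes the external angles and may
collapse intervals. The measure $\mu_d$ with distribution function $d$
projects to a measure on $K$ with support $K_0$. The definitions are in
section \ref{virtual}, where we also explain two corrections needed in
the original wording.

\begin{theorem}\label{thmB}
Let $K\subset\CC$ be a regular Cantor set and let $\xi=(d,k)$ be an
admissible virtual conformal structure.
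\begin{enumerate}
\item[(a)] There is a rectification $h$ of $\xi$, unique up to left
composition with an affine map. It is injective on $K_0$. In particular,
if $0,1\in K_0$, exactly one rectification fixes $0$, $1$ and $\infty$.
\item[(b)] The set $K_\infty=h(K_0)$ is a regular, totally thin Cantor
set, and all other points of $h(K)$ are isolated.
\item[(c)] The map $h$ is a homeomorphism if and only if
$\supp\mu_d=\TT$.
\item[(d)] If $\xi_n=(d_n,k_n)$ are admissible, $d_n\to d$ uniformly and
$k_n\to k$ locally uniformly, then the normalized rectifications of
$\xi_n$ converge uniformly on $\CS$ to that of $\xi$.
\end{enumerate}
\end{theorem}

We do not need the hypotheses, made in \cite{PM}, that $K$ itself is thin
and that $k_n=k$.

\medskip

\textbf{What is simpler.}

\medskip

The only earlier proof of Theorem \ref{thmB} that we know is the original
one. It classifies the domains $\CS-K$ by trees labeled with moduli and
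gluing angles, and rebuilds a Riemann surface from its tree. It then
computes how the tree and its labels collapse, identifies the limit of the
sets $h_n(K)$ from the collapsed tree, and finally deduces the convergence
of the maps $h_n$. The combinatorics is written out for generic $K$.

Here the maps come first. The observation is that the distance to a
finite set of points, placed at the same height on all the long slits of
the Green cylinder, is continuous \emph{however the slits are glued}. One
application of the Cauchy--Schwarz inequality then gives equicontinuity
off $K$ (Lemma \ref{key}), and admissibility gives it on $K$. For
uniqueness, one rectification sends each fiber of another to a set that is
finite and connected. No gluing angle, abstract surface or collapsed tree
occurs, and non-generic critical points need no separate treatment.

For Theorem \ref{thmA} the gain is more modest. One compactness argument
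gives existence, extension to $K$ and uniform convergence together. It
uses neither the uniformization of planar Riemann surfaces nor the theory
of sets of absolute area zero.

Besides textbook function theory and potential theory, we use two facts
on quasi-conformal maps \cite{LV}. A Beltrami coefficient with
$\|\mu\|_\infty<1$ is that of a quasi-conformal homeomorphism of $\CS$
(Morrey--Ahlfors--Bers). The $M$-quasi-conformal embeddings of a domain
that fix three given points form a compact family. What we need about the
class $O_{AD}$ is proved in section \ref{oad}.

\medskip

\textbf{Earlier work.}

\medskip

The statements and both approximation schemes are P\'erez-Marco's. The two
lemmas of section \ref{oad} and the ideas of their proofs are classical
\cite{AB,AS,Mc}. The function $m$ used there is the modulus distance of
DeMarco and McMullen \cite{DM}. Proving equicontinuity by moduli and then
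identifying the limit is the usual plan for pinching deformations
\cite{HT}, and de Carvalho and Hall \cite{CH} obtain uniform moduli of
continuity for glued polygons in a related way. Kalmykov and Kovalev
\cite{KK} use a Koebe estimate like \eqref{koebe} to make Green functions
converge. Petersen and Samuelsen \cite{PS} collapse finitely many sectors
between external rays, and prove uniqueness by extending a conformal map
across the glued rays, as we do at the end.

\section{Preliminaries.}

\subsection{Potential theory.}\label{potential}

We recall the standard picture (see \cite{Ra} for Green functions and
\cite[\S2]{PS} for rays). Let $K\subset\CC$ be a Cantor set which is
\emph{regular}: its Green function $G$ with pole at $\infty$, extended by
$0$ on $K$, is continuous. It is subharmonic on $\CC$. We call $g=G/2\pi$
the \emph{potential}. Its critical points are zeros of the holomorphic
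function $\partial g$, so finitely many lie above each positive level.

Near $\infty$ we have $G=\log|\varphi|$ with $\varphi$ univalent. The map
$\varphi$ is determined up to a rotation, that is, up to the choice of an
origin of angles. Write $\varphi=E\circ w$, where $E(w)=e^{-2\pi iw}$, so
that $w=x+ig$ with $x\in\TT=\RR/\ZZ$.

A \emph{ray} is a curve going to $\infty$, parametrized by $g$, along
which the local conjugates of $g$ are constant. Its \emph{angle} is the
value of $x$ on it near $\infty$. Rays may branch at critical points. The
countably many angles for which this happens are called \emph{critical}.
For $z\in\CC-K$ let $\tau(z)\neq\emptyset$ be the set of angles of the
rays through $z$. Since there are finitely many branchings above each
level,
\begin{equation}\tag{F}\label{F}
\begin{gathered}
\text{each point has finitely many angles, and}\\
\text{finitely many points have a given potential and a given angle.}
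\end{gathered}
\end{equation}

The \emph{skeleton} $\Gamma$ consists of the critical points and the parts
of rays below them. It is a locally finite union of analytic arcs in
$\CC-K$. Continuation along rays gives a conformal isomorphism
$$
w:\CC-(K\cup\Gamma)\to(\HH/\ZZ)-\Sigma ,
$$
where $\Sigma$ is a union of vertical \emph{slits} $\{x\}\times(0,y_x]$,
one for each critical angle. Finitely many slits reach each positive
height. When $z$ tends to a point $z_0\in\Gamma$, $w(z)$ accumulates only
at points of $\Sigma$ of height $g(z_0)$.

We say that $K$ is \emph{normalized} if $\varphi(z)=z+O(1/z)$. Given the
origin of angles, a unique affine change of variable achieves this. Then
$K$ has capacity $1$, and its equilibrium measure $\omega$ satisfies
\begin{equation}\label{logpot}
G(p)=\int\log|p-q|\,d\omega(q)\qquad(p\in\CC).
\end{equation}

We use two classical consequences of Koebe's theorems \cite[Ch.~1]{Po}.
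First, if $\Psi(\zeta)=\zeta+O(1/\zeta)$ is univalent for $|\zeta|>r$,
then its omitted values have modulus at most $2r$. Second, let
$X\subset\CC$ be a continuum, not a point, and let $G_X$ be the Green
function of its unbounded complementary component, extended by $0$. Then
\begin{equation}\label{koebe}
G_X(p)^2\le 4\dist(p,X)/\diam X .
\end{equation}
Indeed, let $\Psi(\zeta)=c\zeta+\cdots$, $c>0$, map $|\zeta|>1$ onto that
component. The first fact gives $c\ge\frac14\diam X$. For $a\in X$, the
growth theorem applied to $u\mapsto c/(\Psi(1/u)-a)$ gives
$|\Psi(\zeta)-a|\ge c(|\zeta|-2+|\zeta|^{-1})\ge c\log^2|\zeta|$.

\subsection{Discs and annuli.}

A \emph{disc of level} $t>0$ is a component $D$ of $\{g<t\}$. By the
maximum principle it is simply connected and meets $K$, so there are
finitely many of each level. For $t>g(z)$ let $D_t(z)$ be the one
containing $z$. It is the increasing union of the $D_s(z)$, $s<t$.

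Let $J(D)$ be the set of non-critical angles whose ray meets $D$. Up to a
countable set it is a finite union of intervals, because
$x\mapsto w^{-1}(x+it/2)$ is defined and continuous off a finite set. Its
length is the flux of $g$ out of $D$, so $|J(D)|=\omega(D)>0$.

While $t$ runs over an interval $(a,b)$ free of critical values,
$J(D_t(z))$ is constant and the Jordan curves $\gamma_t=\partial D_t(z)$
sweep out an annulus $A$. For the metric $|dw|$ this is a cylinder of
circumference $\omega(D_t(z))$ and height $b-a$. Let $f$ be holomorphic on
$A$ and let $\ell$ denote Euclidean length. The Cauchy--Schwarz inequality
on each $\gamma_t$ gives
\begin{equation}\label{LA}
\int_a^b\ell(f\circ\gamma_t)^2\,\frac{dt}{\omega(D_t(z))}
\le\iint_A|f'|^2 .
\end{equation}

\begin{definition}
The set $K$ is totally thin if $\int_0^1dt/\omega(D_t(z))=+\infty$ for
every $z\in K$.
\end{definition}

The integral over $(a,b)$ is the modulus of $A$. So this is the condition
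of \cite{PM} that the moduli have infinite sum along every branch of the
analytic tree.

\subsection{The class $O_{AD}$.}\label{oad}

\begin{lemma}[Ahlfors--Beurling]\label{rigid}
If a domain $\Omega\subset\CS$ is in $O_{AD}$, then $\CS-\Omega$ is
totally disconnected and every univalent $f:\Omega\to\CS$ is a M\"obius
map.
\end{lemma}

\begin{proof}
If $\CS-\Omega$ contained a non-trivial continuum $X$, the Riemann map of
the component of $\CS-X$ containing $\Omega$ would have Dirichlet integral
at most $\pi$ on $\Omega$. For the second claim we may assume that
$\infty\in\Omega$ and $f(z)=z+O(1)$ at $\infty$. Then $f(z)-z$ is
holomorphic on all of $\Omega$. Away from $\infty$, both $f$ and $z$ are
bounded and injective. So $f(z)-z$ has finite Dirichlet integral, and is
constant.
\end{proof}

\begin{lemma}[Sario, McMullen]\label{sario}
If $K$ is totally thin, then $\CS-K$ is in $O_{AD}$.
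\end{lemma}

\begin{proof}
Put $m(z)=\int_{g(z)}^1dt/\omega(D_t(z))$ where $0<g<1$, and $m=0$ on the
rest of $\CS-K$. This function is continuous, and tends to $+\infty$ at
each point of $K$ by thinness. For all but countably many $s>0$, the set
$\{m<s\}$ is therefore bounded by finitely many smooth equipotential
curves $\gamma$. Let $f$ be holomorphic on $\CS-K$ with finite Dirichlet
integral. By Stokes' formula,
$$
I(s):=\iint_{\{m<s\}}|f'|^2=\sum_\gamma\frac1{2i}\int_\gamma\bar f\,df
\le\sum_\gamma\ell(f\circ\gamma)^2 .
$$
On each annulus $|dm|=dt/\omega(D_t)$, so summing \eqref{LA} over the
annuli gives $\int_0^\infty I(s)\,ds\le\iint|f'|^2<\infty$. As $I$ is
non-decreasing, $I=0$.
\end{proof}

\subsection{Virtual conformal structures.}\label{virtual}

A \emph{map correspondence} of $\CS$ is a uniform limit of orientation
preserving homeomorphisms. The following property is well known.

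\begin{lemma}\label{monotone}
A map correspondence $h$ is onto. The preimage of a point, of a continuum
or of a connected open set is connected.
\end{lemma}

\begin{proof}
Surjectivity passes to uniform limits. Let $h_n$ be a homeomorphism within
$1/n$ of $h$, let $X$ be a point or a continuum, and let $X_\eps$ be its
closed $\eps$-neighborhood. Then
$h^{-1}(X)\subset h_n^{-1}(X_{1/n})\subset h^{-1}(X_{2/n})$. So
$h^{-1}(X)$ is a Hausdorff limit of continua, and is connected. A
connected open set is an increasing union of continua.
\end{proof}

A \emph{virtual conformal structure} is a pair $\xi=(d,k)$, where
$d:\TT\to\TT$ is continuous, non-decreasing and of degree one, and $k$ is
a homeomorphism of $[0,+\infty)$. Put $L(x+iy)=d(x)+ik(y)$. The Stieltjes
measure $\mu_d$ of $d$ is a non-atomic probability measure, and $d$ pushes
it to Lebesgue measure. For a disc $D$ put
$$
\nu(D)=\mu_d(J(D)).
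$$
The disc is \emph{degenerate} if $\nu(D)=0$. Let $\Delta$ be the union of
the degenerate discs. The projection of $\mu_d$ to $K$ gives mass $\nu(D)$
to $K\cap D$, so its support is $K_0=K-\Delta$.

\begin{definition}
The structure $\xi$ is admissible if, with $1/0=+\infty$,
$$
\int_0^1\frac{dk(t)}{\nu(D_t(z))}=+\infty\qquad\text{for every }z\in K .
$$
\end{definition}

An annulus $A$ contributes $(k(b)-k(a))/\nu(D_t(z))$, which is the
$\xi$-modulus of $A$ defined in \cite{PM}. So this is the admissibility
condition of that paper.

\begin{definition}
A rectification of $\xi$ is a map correspondence $h$ fixing $\infty$, such
that $K_\infty=h(K_0)$ is a regular Cantor set in $\CC$ and, for a
suitable origin of angles for $K_\infty$,
\begin{equation}\tag{R}\label{R}
g_\infty(h(z))=k(g(z)),\qquad d(\tau(z))\subset\tau_\infty(h(z))
\end{equation}
for all $z\in\CC-(K\cup\Delta)$. It is normalized if $K_\infty$ is.
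\end{definition}

Here and below, objects attached to $K_\infty$ or $K_n$ carry the same
index. Off the skeletons, \eqref{R} is the functional equation
$h\circ\varphi^{-1}\circ E=\varphi_\infty^{-1}\circ E\circ L$ of
\cite{PM}. The form \eqref{R} keeps a meaning when $L$ sends a point to a
slit.

\begin{remark}
Two points of \cite[Theorem 3.8]{PM} cannot be taken literally.

The functional equation is stated there without excluding $\Delta$. It
cannot hold on $\Delta$, because the limit of the classical rectifications
is constant on each degenerate disc (Proposition \ref{equi}). This is how
the isolated points of $h(K)$ arise.

The condition $\supp\mu_d=\TT$ is presented there as equivalent to the
absence of degenerate annuli. It is stronger, and it is the right
condition in (c). For example, take $K\subset\RR$ totally thin, $k=\id$,
and $\mu_d$ twice Lebesgue measure on $[0,1/2]$. By symmetry
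$\nu(D)=\omega(D)$ for all $D$. So $\xi$ is admissible and $\Delta$ is
empty, but \eqref{R} collapses arcs near $\infty$. It remains true that
$K_0=K$ and $h(K)=K_\infty$ whenever $\Delta$ is empty.

Likewise, in Theorem \ref{thmA} constancy on the components of $K$ has to
be among the conditions that determine $h$. Otherwise $h$ could be changed
in the interior of $K$.
\end{remark}

\section{Rectification of degenerate structures.}

\subsection{Structures of class $O_{AD}$.}

\begin{proof}[Proof of Theorem \ref{thmA}]
Normalize first the $h_n$ to fix three points of $\Omega$. Their
dilatations are locally bounded on $\Omega$, so along a subsequence they
converge there, locally uniformly, to a locally quasi-conformal embedding
$h$. On any relatively compact open set $U\subset\Omega$, all $h_n$ with
large index have coefficient $\mu$. Hence for large $j$ the map
$h\circ h_j^{-1}=\lim_n h_n\circ h_j^{-1}$ is holomorphic on $h_j(U)$, and
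$h$ has coefficient $\mu$. Thus $h(\Omega)$ is in $O_{AD}$, and
$Y=\CS-h(\Omega)$ is totally disconnected by Lemma \ref{rigid}.

If compact sets $X_n$ lie in smaller and smaller neighborhoods of $K$,
then every Hausdorff limit point of $h_n(X_n)$ is contained in $Y$.
Indeed, if $B\subset\Omega$ is a closed round disc centered at $a$, then
for large $n$ the set $h_n(B)$ misses $h_n(X_n)$ and, by a winding number
argument, contains a fixed neighborhood of $h(a)$.

Apply this to round discs $X_n$ shrinking to a point of $K$. The limits
are connected subsets of $Y$, so $\diam h_n(X_n)\to0$. Thus our
subsequence is equicontinuous at the points of $K$ too, and a further
subsequence converges uniformly on $\CS$ to an extension of $h$ with
$h(K)\subset Y$. Each component of $K$ goes to a point. Different
components go to different points, by Lemma \ref{monotone}.

Let $\tilde h$ be another solution. By Lemma \ref{rigid},
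$\tilde h=M\circ h$ on $\Omega$ for a M\"obius map $M$. The equality
extends to $\overline\Omega$, and then to $\CS$ because each component of
$K$ meets $\overline\Omega$. This proves uniqueness, and so the whole
sequence $(h_n)$ converges. Normalizing at three other points with
distinct images changes $h_n$ by M\"obius maps that tend to the identity.
\end{proof}

\subsection{Quasi-conformal potential structures.}

From now on $K$ is a regular Cantor set. The starting point is the same as
in \cite{PM}.

\begin{lemma}\label{qc}
If $d$ and $k$ are bi-Lipschitz, then $(d,k)$ has a quasi-conformal
rectification $h$. It maps rays to rays and $\Gamma$ onto $\Gamma_\infty$,
and $w_\infty\circ h=L\circ w$.
\end{lemma}

\begin{proof}
Let $h$ be a quasi-conformal homeomorphism fixing $\infty$, with the
Beltrami coefficient of $L\circ w$ off $K\cup\Gamma$ and coefficient $0$
on $K\cup\Gamma$. Then $w_\infty=L\circ w\circ h^{-1}$ is conformal. Its
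imaginary part extends to the continuous function
$g_\infty=k\circ g\circ h^{-1}$, which vanishes exactly on $h(K)$.

Near a non-critical point, $\Gamma$ is an arc, and $\operatorname{Re}w$
tends to constants $x_1$, $x_2$ on its two sides. The two maps
$L\circ w-d(x_j)$ glue to a bi-Lipschitz chart with the Beltrami
coefficient of $h$. So $g_\infty$ is harmonic across the image arc, and
its conjugate is constant along that arc. The images of the critical
points are removable singularities. Finally $E\circ w_\infty$ is univalent
near $\infty$. Hence $g_\infty$ is the potential of $h(K)$, and rays of
angle $x$ go to rays of angle $d(x)$. Critical points correspond, since
they are the points where level sets branch.
\end{proof}

\subsection{Virtual structures.}

Fix an admissible $\xi=(d,k)$. Let $\xi_n=(d_n,k_n)$ be any sequence of
bi-Lipschitz pairs with $d_n\to d$ uniformly and $k_n\to k$ locally
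uniformly. Piecewise linear approximation provides such sequences. Let
$h_n$ be the normalized rectifications given by Lemma \ref{qc}, and put
$K_n=h_n(K)$. If $D$ is a disc of level $t$ for $K$, then $h_n(D)$ is a
disc of level $k_n(t)$ for $K_n$. Since $J(D)$ is essentially a finite
union of intervals,
\begin{equation}\label{mass}
\omega_n(h_n(D))=|d_n(J(D))|=\nu_n(D)\longrightarrow\nu(D).
\end{equation}
For any $T$ above the critical values of $g$, the map $\varphi_n^{-1}$ is
univalent for $|\zeta|>e^{2\pi k_n(T)}$. So there is $R=R(T)$ such that
\begin{equation}\label{bound}
|h_n|\le R\ \text{ on }\{g\le T\},\qquad
0\le G_n(p)\le\log(|p|+R)\ \text{ on }\CC ,
\end{equation}
for all $n$. The second bound follows from the first and \eqref{logpot}.

\subsubsection{Equicontinuity.}

The next lemma concerns an arbitrary regular Cantor set. Its constant
depends on the number of long slits, but not on their positions or on the
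way they are glued.

\begin{lemma}\label{key}
Let $0<\eps<r<y$, and suppose that $|z|\le R$ on $\{g\le y+r\}$. Let
$\Theta\subset\TT$ be a set of $N\ge1$ angles containing those of all
slits of height at least $y-r$. Define
$$
\rho=\begin{cases}
\min\big(r,\dist(w,\Theta+iy)\big)&\text{on }\CC-(K\cup\Gamma),\\
\min\big(r,|g-y|\big)&\text{on }K\cup\Gamma .
\end{cases}
$$
Then $\rho$ is continuous, and every connected set
$V\subset\{\rho\le\eps\}$ satisfies
$$
(\diam V)^2\log(r/\eps)\le2\pi^2NR^2 .
$$
\end{lemma}

\begin{proof}
We have $\min(r,|g-y|)\le\rho\le r$ everywhere. This gives continuity
where $|g-y|\ge r$, and in particular on $K$. When $z$ tends to a point
$z_0\in\Gamma$ with $g(z_0)>y-r$, $w(z)$ accumulates only at points
$x+ig(z_0)$ with $x\in\Theta$. Each of these is at distance exactly
$|g(z_0)-y|$ from $\Theta+iy$. So $\rho$ is continuous.

Let $\eps<s<r$. Since $\rho=r$ near $\infty$, every line that meets $V$
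meets $\{\rho=s\}$. By orthogonal projection, $\{\rho=s\}$ has length at
least $\diam V$. Apart from finitely many points of $\Gamma$, this set is
the image under $\psi=w^{-1}$ of
$S_s=\{\dist(\cdot,\Theta+iy)=s\}-\Sigma$, a union of circular arcs of
total length at most $2\pi Ns$. Hence
$$
(\diam V)^2\le\Big(\int_{S_s}|\psi'|\Big)^2
\le2\pi Ns\int_{S_s}|\psi'|^2 .
$$
Divide by $s$ and integrate over $(\eps,r)$. The resulting double integral
of $|\psi'|^2$ is the area of a subset of $\{g\le y+r\}$, so it is at most
$\pi R^2$.
\end{proof}

\begin{proposition}\label{equi}
The sequence $(h_n)$ is equicontinuous on $\CS$. Each of its limits is
constant on every degenerate disc.
\end{proposition}

\begin{proof}
\emph{At $\infty$.} By \eqref{bound},
$|h_n(z)|\ge e^{2\pi k_n(g(z))}-R$, which is uniformly large near
$\infty$.

\emph{At $z\in K$.} For $s<t$ the curve $h_n(\partial D_t(z))$ surrounds
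$h_n(D_s(z))$, so its length is at least the diameter of that set. Apply
\eqref{LA} to $K_n$ with $f=\id$, and sum over the annuli:
$$
\big(\diam h_n(D_s(z))\big)^2\int_s^T\frac{dk_n(t)}{\nu_n(D_t(z))}
\le\pi R^2 .
$$
The integral is a finite sum, and by \eqref{mass} it tends to
$\int_s^Tdk(t)/\nu(D_t(z))$. By admissibility this limit is as large as we
wish for small $s$, which gives equicontinuity at $z$. If $D_t(z)$ is
degenerate, the limit is infinite for all $s<t$. This gives the second
assertion.

\emph{At $z_0\in\CC-K$.} Let $y=g(z_0)$, take $T>y$, and let $\Theta$
consist of $\tau(z_0)$ and the angles of the slits of height at least
$y/2$. Choose $r>0$ such that, for all $n$,
$$
k_n(y/2)<k_n(y)-r,\qquad k_n(y)+r<k_n(T).
$$
The slits of $K_n$ form the set $L_n(\Sigma)$. So Lemma \ref{key} applies
to $K_n$ at height $k_n(y)$ with the angles $d_n(\Theta)$, and $r$, $N$,
$R$ do not depend on $n$. When $z\to z_0$ off $\Gamma$, $w(z)$ approaches
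$\Theta+iy$, and the maps $L_n$ are locally equicontinuous. So for each
$\eps\in(0,r)$ there is a round neighborhood $U$ of $z_0$ such that
$\rho_n\circ h_n\le\eps$ on $U-\Gamma$, hence on $U$, for all $n$. Then
$(\diam h_n(U))^2\le2\pi^2NR^2/\log(r/\eps)$.
\end{proof}

\subsubsection{The limit.}

Hausdorff convergence of regular compact sets does not by itself imply
convergence of their Green functions \cite[Example 5.2]{KK}. So we check
the boundary values of the limit potential directly.

\begin{proposition}\label{limit}
The uniform limit $h$ of any convergent subsequence of $(h_n)$ is a
normalized rectification of $\xi$. It is injective on $K_0$ and satisfies
(b) of Theorem \ref{thmB}.
\end{proposition}

\begin{proof}
Put $K_\infty=h(K_0)$ and $P=h(K)-K_\infty$. As $h$ is locally constant on
$K-K_0$, each compact subset of $\CC-K_\infty$ contains finitely many
points of $P$. By \eqref{bound}, after a further extraction, $g_n$
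converges locally uniformly on $\CC-h(K)$ to a harmonic function
$g_\infty\ge0$. It is bounded near each point of $P$, so it extends
harmonically to $\CC-K_\infty$. Near $\infty$ the maps $\varphi_n$
converge to a map $\varphi_\infty(z)=z+O(1/z)$, and
$2\pi g_\infty=\log|\varphi_\infty|$.

\emph{Two inequalities.} Suppose that $h(z)\in\CC-K_\infty$. Apply the
maximum principle to the subharmonic functions $g_n$ inside a small circle
around $h(z)$ that avoids $h(K)$. Letting $n\to\infty$ and then shrinking
the circle, we get
\begin{equation}\label{lower}
k(g(z))\le g_\infty(h(z)).
\end{equation}
Next let $D$ be a non-degenerate disc of level $t$. At a point of
$K_n\cap h_n(D)$, formula \eqref{logpot} gives
$$
0\le\nu_n(D)\log\diam h_n(D)+(1-\nu_n(D))\log2R .
$$
By \eqref{mass}, the diameters of the continua $X_n=h_n(\overline D)$ are
bounded below. The maximum principle gives $G_n\le2\pi k_n(t)+G_{X_n}$. So
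by \eqref{koebe} there is a constant $C_D$, independent of $n$, such that
\begin{equation}\label{upper}
g_n(p)\le k_n(t)+C_D\dist(p,h_n(D))^{1/2}\qquad(p\in\CC).
\end{equation}
In the limit,
\begin{equation}\label{upperlim}
g_\infty(p)\le k(t)+C_D\dist(p,h(D))^{1/2}\qquad(p\in\CC-K_\infty).
\end{equation}

\emph{The set $K_\infty$.} Let $z_0\in K_0$, so that all the discs
$D_t(z_0)$ are non-degenerate. If $h(z)=h(z_0)$, then \eqref{upper} at
$p=h_n(z)$ gives $k(g(z))\le k(t)$ for all $t>0$. So the fiber of $z_0$
lies in $K$. It is connected by Lemma \ref{monotone}, hence equal to
$\{z_0\}$. Thus $h^{-1}(K_\infty)=K_0$, $h$ is injective on $K_0$, and
$K_\infty$ is totally disconnected. By \eqref{upperlim} with small $t$,
$g_\infty$ tends to $0$ at $h(z_0)$. So $2\pi g_\infty$ is the Green
function of $K_\infty$, and $K_\infty$ is regular and normalized. A
regular set has no isolated points, so it is a Cantor set.

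\emph{Equation \eqref{R}.} Let $z\in\CC-(K\cup\Delta)$. The discs $D_t(z)$,
$t>g(z)$, are non-degenerate, so \eqref{lower} and \eqref{upperlim} give
$g_\infty(h(z))=k(g(z))$. Let $\gamma$ be a ray of angle $x$ from $z$ up
to $\infty$. It avoids $\Delta$, since any disc that meets it contains
$z$. Thus $g_\infty\circ h$ increases strictly along $\gamma$, and
$h(\gamma)$ is an arc containing finitely many points of $P$. Near its
other points, suitable conjugates of $g_n$ converge to a conjugate of
$g_\infty$, and they are constant along $h_n(\gamma)$. So $h(\gamma)$ is a
ray. Its angle is $d(x)$, because
$\varphi_n\circ h_n=E\circ L_n\circ w$ passes to the limit near $\infty$.

\emph{Thinness.} Let $z\in K_0$, $D=D_t(z)$, and let $D'$ be the disc of
level $k(t)$ for $K_\infty$ that contains $h(z)$. The set $h^{-1}(D')$ is
connected, and lies in $\{g<t\}$ by \eqref{lower}. So it lies in $D$. For
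$\mu_d$-almost every $x$, the angles $x$ and $d(x)$ are non-critical (for
$K$ and $K_\infty$ respectively) and the ray of angle $x$ avoids $\Delta$.
Then $h$ maps this ray onto the ray of angle $d(x)$, so $d(x)\in J(D')$
implies $x\in J(D)$. Hence
$$
\omega_\infty(D')=\mu_d\big(d^{-1}(J(D'))\big)\le\nu(D).
$$
The admissibility of $\xi$ now shows that $K_\infty$ is totally thin.
\end{proof}

\subsubsection{Uniqueness.}

\begin{lemma}\label{fibers}
Any two rectifications $h$, $\tilde h$ of $\xi$ have the same fibers.
\end{lemma}

\begin{proof}
We first dispose of $\Delta$. Each point of $\Delta$ lies in a largest
degenerate disc $D$. Its boundary is connected, has constant positive
potential, and avoids $\Delta$ by maximality. All but finitely many points
of $\partial D$ are off $\Gamma$. Their angles lie in the closures of the
finitely many intervals that make up $J(D)$, and $d$ is constant on each
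of these. By \eqref{R} and \eqref{F}, $h(\partial D)$ is finite, so it is
a single point $p\in\CC$. The connected set $h^{-1}(\CS-\{p\})$ contains
$\infty$ and misses $\partial D$, so it misses $D$. Thus $h$ is constant
on $\overline D$, and so is $\tilde h$. Each point of $\Delta$ therefore
has the same images, under both maps, as some point of
$\CC-(K\cup\Delta)$.

Now let $X=h^{-1}(p)$ be any fiber. It is connected. If
$p\in K_\infty\cup\{\infty\}$, then $X\subset K_0\cup\{\infty\}$ by the
above and \eqref{R}, so $X$ is a point. Otherwise
$\tilde h(X)=\tilde h(X-\Delta)$. By \eqref{R}, every point of this set
has the same potential as $p$ and shares an angle with $p$. By \eqref{F}
the connected set $\tilde h(X)$ is finite, so it is a point. Exchanging
$h$ and $\tilde h$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
(a), (b). Propositions \ref{equi} and \ref{limit} and the Arzel\`a--Ascoli
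theorem give a rectification $h$ which is injective on $K_0$ and satisfies
(b). Let $\tilde h$ be any rectification, and let $\tilde w$ and
$\tilde\Sigma$ be the coordinate and the slits of $\tilde h(K_0)$. By
Lemma \ref{fibers} and compactness, $\tilde h=f\circ h$ for a
homeomorphism $f$ of $\CS$ fixing $\infty$. By \eqref{R},
$$
f=\tilde w^{-1}\circ w_\infty
$$
on $\CC-K_\infty$ outside $\Gamma_\infty\cup w_\infty^{-1}(\tilde\Sigma)$.
This exceptional set is a locally finite union of analytic arcs, so $f$ is
holomorphic on $\CS-K_\infty$ by Morera's theorem. By Lemmas \ref{sario}
and \ref{rigid}, $f$ is affine. If both rectifications are normalized,
then $f(z)=z+O(1/z)$, so $f=\id$.

(c). If $\supp\mu_d=\TT$, then $d$ is injective and $\Delta$ is empty. The
fibers over $\CC-K_\infty$ are then finite by \eqref{R} and \eqref{F}.
Being connected they are points, as are the remaining fibers. So $h$ is a
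homeomorphism. If $d$ is constant on an interval, then \eqref{R} shows
that $h$ collapses arcs near $\infty$.

(d). Write $h_\xi$ for the normalized rectification. By Propositions
\ref{equi} and \ref{limit} and uniqueness, the normalized maps of Lemma
\ref{qc} converge uniformly to $h_\xi$ along \emph{every} bi-Lipschitz
sequence tending to $\xi$. Now let $\xi_n\to\xi$ be admissible. Applying
this to each $\xi_n$, choose a bi-Lipschitz pair $\eta_n$ within $1/n$ of
$\xi_n$ on $\TT\times[0,n]$ such that $h_{\eta_n}$ is within $1/n$ of
$h_{\xi_n}$. Then $\eta_n\to\xi$, so $h_{\eta_n}\to h_\xi$, and therefore
$h_{\xi_n}\to h_\xi$.

If $0,1\in K_0$, then $h_\xi(0)\ne h_\xi(1)$. So the convergence also
holds when the maps are normalized to fix $0$, $1$ and $\infty$.
\end{proof}

\end{document}
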